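\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}
\title{Infinite topological entropy of a Poincar\'e map of the R\"ossler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilczak, Serrano and Barrio proved with computer assistance that, for $b=0.2$, $c=15$ and increasing $a$, a Poincar\'e map of the R\"ossler system acquires symbolic dynamics on up to $13$ symbols and topological entropy at least $\log 12$. We show that on the same parameter line the entropy of the same map is infinite for a nonempty open set of values of $a$. We also obtain infinitely many bifurcations in which fixed points are created. The results hold for every $c\ge15$, and the proofs do not use a computer. The entropy of the flow itself stays bounded.
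\end{abstract}
\maketitle

\section{Introduction.}

Lower bounds for the topological entropy of a differential equation usually come from symbolic dynamics for a Poincar\'e map. Validated integration can establish such dynamics for a given number of symbols, but one finite computation of this kind does not show that the number is unbounded. We study this question for the R\"ossler system \cite{R}
\begin{equation}\label{eq:ros}
\dot x=-(y+z),\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c)
\end{equation}
and its first return map $P_a$ to the section $\Pi=\{y=0,\ x<0\}$.

Chaos in (\ref{eq:ros}) was established with computer assistance by Zgliczy\'nski \cite{Z}, and SRB measures were recently obtained by Caby \cite{C}. Igra \cite{I} derived chaotic dynamics analytically, assuming the existence of a certain heteroclinic knot. The escape of orbits and the role of the outer equilibrium were studied numerically in \cite{BBS,M}.

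The closest work is that of Wilczak, Serrano and Barrio \cite{WSB}. For $b=0.2$, $c=15$ and $a\in[0.12,0.3659]$ they validated a trapping region, five saddle-node bifurcations, and subshifts on up to $13$ symbols with entropy up to $\log12$. They proposed this as a scenario for unbounded growth of entropy. To our knowledge, $\log12$ is the best lower bound proved so far.

We prove that the entropy of $P_a$ on this line is unbounded, and is in fact infinite on an open set of parameters. Orbits that return late wind many times around an unstable orbit of the outer equilibrium, and we move this orbit across the boundary of the domain of $P_a$. The geometry recalls Shilnikov's theorem \cite{S}, but here the equilibrium is a repeller and no homoclinic orbit is assumed. Shooting in a parameter was used for the Lorenz system by Hastings and Troy \cite{HT}. Our last step is the path-stretching argument of Kennedy and Yorke \cite{KY} and of Papini and Zanolin \cite{PZ}.

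Section~\ref{sec:toy} illustrates the mechanism, and Section~\ref{sec:main} states the results. Section~\ref{sec:est} contains the estimates of solutions, and Section~\ref{sec:proofs} the proofs of the theorems.

\section{Toy model -- an oscillating map.}\label{sec:toy}

Let $f_a(x)=a+\frac14\sin(1/x)$ for $x\in(0,1]$, and stop an orbit when it leaves this interval. If $|a|<\frac14$, then every full monotone branch covers $(0,a+\frac14)$, and this interval contains all but finitely many branches. Hence the entropy is infinite.

Three features matter. There are infinitely many oscillations near the boundary of the domain, their amplitude does not tend to zero, and their range contains that boundary. We shall prove a two-dimensional version of each for $P_a$.

\section{The main results.}\label{sec:main}

Except in Theorem~\ref{thm:flow}, we fix $b=0.2$ and $c\ge15$, and take $a\in\A=[\frac14,\frac23]$. In the coordinates $(x,z)$ on $\Pi$ put
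$$\T=[-7c,-\tfrac14]\times[0,19c^2].$$
For $c=15$ this rectangle contains the trapping region of \cite{WSB}. Let $D_a$ be the set of points of $\T$ whose orbits return to $\Pi$, and let $\mathcal D=\{(a,p):a\in\A,\ p\in D_a\}$.

\begin{theorem}\label{thm:map}
The set $\mathcal D$ is open in $\A\times\T$, and $P_a(p)$ is analytic on it. Each $P_a$ is injective and $P_a(D_a)\subset\inte\T$. For $a=\frac14$ there is a closed topological disc $\Delta$ with $P_a(D_a)\subset\Delta\subset D_a$.
\end{theorem}

\subsection{Shape of the Poincar\'e map.}
The image of a path that tends to the boundary of $D_a$ in $\T$ winds infinitely many times around a fixed hole.

\begin{theorem}\label{thm:shape}
There are closed round discs $U_a\subset\inte\T$ of fixed radius, with centres $q_a$ continuous in $a\in\A$, and a continuous function $\theta:\mathcal D\to\mathbb R$, such that:
\begin{enumerate}
\item $P_a(D_a)\cap U_a=\emptyset$;
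\item $\theta(a,p)$ is an argument of $P_a(p)-q_a$, for a fixed orientation of $\Pi$;
\item $\{\theta\le t\}$ is compact for every $t\in\mathbb R$.
\end{enumerate}
\end{theorem}

\subsection{Symbolic dynamics and topological entropy.}
By $h_{top}(P_a)$ we mean the supremum of the entropies of $P_a$ on compact invariant subsets of $D_a$.

\begin{theorem}\label{thm:entropy}
There is a nonempty open set $\mathcal I\subset(\frac14,\frac23)$ with the following property. For every $a\in\mathcal I$ and every $n\ge2$ there is a compact invariant set $\mathcal H_{a,n}\subset D_a$ on which $P_a$ is semiconjugate to the full shift on $n$ symbols. Every periodic sequence is the itinerary of a periodic point of the same period. In particular,
$$h_{top}(P_a)=\infty\qquad\text{for all }a\in\mathcal I.$$
\end{theorem}

\subsection{Bifurcations of fixed points.}

\begin{theorem}\label{thm:bif}
There are $a_k\in(\frac14,\frac23)$ and fixed points $p_k$ of $P_{a_k}$, $k\in\mathbb N$, whose return times tend to infinity and which have the following property. For $a<a_k$ close to $a_k$, the map $P_a$ has no fixed point in some neighbourhood of $p_k$. In particular, $1\in\mathrm{Sp}(DP_{a_k}(p_k))$.
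\end{theorem}

\subsection{Entropy of the flow.}
Unbounded growth is a property of the Poincar\'e map only.

\begin{theorem}\label{thm:flow}
For all $a,b,c>0$, the topological entropy of the flow of (\ref{eq:ros}) on any compact invariant set is at most $a+\sqrt{c/a}$.
\end{theorem}

\begin{remark}
We do not locate $\mathcal I$ more precisely, and we do not check that the bifurcations in Theorem~\ref{thm:bif} are nondegenerate. The sets $\mathcal H_{a,n}$ are not claimed to lie in an attractor. For a fixed $a$, the entropy in any compact trapping region of $P_a$ is finite.
\end{remark}

\section{Estimates of solutions.}\label{sec:est}

Let $z_1<z_2$ be the roots of $az^2-cz+b$. The equilibria are $O_i=(az_i,-z_i,z_i)$. Put
$$Z=c/a=z_1+z_2,\qquad \beta=az_1=b/z_2.$$
Then $Z\ge22.5$, $c\le\frac23Z$, $z_1<0.0134$ and $\beta<0.009$. Decimal constants are rounded in the safe direction. In the numerical inequalities that involve $c$ or $Z$, the worst case is $c=15$ or $Z=22.5$.

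The characteristic polynomial at $O_2$ is
$$t^3-(a-\beta)t^2+(1+z_2-a\beta)t-(az_2-\beta).$$
Since $a-b>a\beta(a-\beta)$, the Routh--Hurwitz criterion shows that $O_2$ is a hyperbolic repeller.

We work in the forward invariant half-space $z\ge0$ and use
$$\eta=-y,\qquad K=\tfrac12(x-c)^2+z,\qquad H=K+\tfrac12y^2.$$
Then
\begin{equation}\label{eq:H}
\dot H=ay^2+cy+b=a(y+z_1)(y+z_2),
\end{equation}
so solutions exist for all positive times. (For $a=b=c=0$, the functions $H$ and $y-\ln z$ are the known first integrals; see \cite{LL}.)

Let $\nu=\sqrt{1-a^2/4}$, $\lambda=a/2+i\nu$ and $\zeta=x+\lambda y$. Then $|\lambda|=1$, $|x|,|y|\le|\zeta|/\nu$ and $|\dot y|\ge|\zeta|-|y|$. Moreover $\dot\zeta=\lambda\zeta-z$, so
\begin{equation}\label{eq:var}
\zeta(t)=e^{\lambda t}\zeta(0)-\int_0^te^{\lambda(t-s)}z(s)\,ds,
\qquad
\frac{d|\zeta|}{dt}=\frac a2|\zeta|-z\,\frac{\mathrm{Re}\,\zeta}{|\zeta|}.
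\end{equation}

Call a solution \emph{admissible} if it starts in $\T$ at $t=0$, or if it tends to $O_2$ as $t\to-\infty$. We follow it while $y<0$. It \emph{exits} when it reaches $y=0$.

\subsection{Orbits avoid the inner equilibrium.}

\begin{lemma}\label{lem:back}
Let $z\ge0$ on $[-2,0]$. Assume that at $t=0$ we have $0\le\eta\le0.27$, $x\ge0$, and either $z\ge\frac1{32}$ or $x\ge c$. Then $K(0)<\frac12(c-0.27)^2$.
\end{lemma}

\begin{proof}
Suppose not. In the time $s=-t$ the equations are
$$x'=z-\eta,\qquad \eta'=x-a\eta,\qquad z'=-b-z(x-c).$$
Put $k_1(s)=e^{-as/2}\sin(\nu s)/\nu$ and $k(s)=1-\int_0^sk_1$. On $[0,\frac\pi2]$ we have $\sin(\nu s)/\nu\le\sin s+a^2s^3/24\le e^{as/2}\sin s$, and therefore $\cos s\le k\le1$ there.

Let $M=x(0)-c+\int_0^sz$ and $J=\int_0^s\eta$, so that $x-c=M-J$ and $M\ge-c$. Variation of constants gives, on $[0,2]$,
$$J(s)=x(0)(1-k(s))+\eta(0)k_1(s)+\int_0^s(1-k(s-r))z(r)\,dr\ge0.$$
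Hence
\begin{equation}\label{eq:ric}
(z+\tfrac12M^2)'=-b+zJ\ge-b.
\end{equation}

\step1 Let $s_1\ge0$ be the first time at which $z\ge3$ or $M\ge0$. For $s<\min(s_1,0.4)$, (\ref{eq:ric}) gives $M^2>(c-0.27)^2-6.16$. Thus $x\le c+M<0.49$ and $z'\ge14.5z-0.2$. If $s_1>0$, then $z(0)\ge\frac1{32}$, so $s_1<0.36$. As $\eta\le0.27+0.49s$ up to that time, we obtain $\eta(s_1)\le0.45$ and $J(s_1)\le0.13$.

Move the origin of $s$ to $s_1$, keeping the same functions $M$ and $J$. Put $B^2=M(0)^2+2z(0)-0.62$. By (\ref{eq:ric}), $B\ge c-0.3$, and $M'=z\ge\frac12(B^2-M^2)$ on $[0,1.55]$. Therefore
$$M(s)\ge\mu(s):=B\tanh\big(B(s-s_0)/2\big),$$
where $s_0\ge0$ is defined by $\mu(0)=\min(M(0),0)$. In both cases $\mu'(0)\ge2.69$ and $z(0)\le\mu'(0)+0.31\le e^{0.11}\mu'(0)$. With $G(s)=2\ln(1+e^{B(s-s_0)})$ we have
$$\mu=G'-B,\qquad \ln\mu'(0)=\ln(2B^2)-Bs_0-G(0).$$
The second identity gives $s_0<0.35$.

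\step2 Let $I(s)=\int_0^s(x-c)$. Variation of constants gives
\begin{align*}
I(s)&=\int_0^sk(s-r)\big(c+M(r)-J(0)\big)\,dr-\eta(0)(1-k(s))-cs\\
&\ge\int_0^s\cos(s-r)\,(c+\mu(r))\,dr-cs-d(s),
\end{align*}
where $d(s)=0.13s+0.45(1-\cos s)$.

Write $s=s_0+\tau$ with $\tau\in[0.7,1.2]$. The function $G(r)-2B(r-s_0)_+$ is positive and has integral $\pi^2/(3B)$ over $\mathbb R$. Integration by parts therefore gives
$$\int_0^s\cos(s-r)G'(r)\,dr\ge2B\sin\tau-G(0)-\frac{\pi^2}{3B}.$$
Since $0\le\sin s-s_0\le\sin\tau$, it follows that
$$I(s)-\ln\mu'(0)\ge(B+\min(B,c))\sin\tau-c\tau-\ln(2B^2)-\frac{\pi^2}{3B}-d(s).$$

\step3 Over $\tau\in[0.7,1.2]$, the mean of $\sin\tau$ exceeds $0.8049$, the mean of $\tau$ is $0.95$, and the mean of $d(s)$ is at most $0.5$. The mean of the right-hand side above is smallest for $B=c-0.3$ and $c=15$, where it exceeds $2.6$.

Now $(ze^I)'=-be^I$ and $z(1.55)\ge0$. By Jensen's inequality,
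$$e^{0.11}\ge\frac{z(0)}{\mu'(0)}\ge b\int_0^{1.55}\frac{e^{I(s)}}{\mu'(0)}\,ds\ge0.1\,e^{2.6}>1.3,$$
which is false.
\end{proof}

Consider the compact convex set
$$\mathcal E=\{y=0,\ x\ge\tfrac14,\ z\ge0,\ H\le\tfrac12(c-\tfrac14)^2+\tfrac1{32}\}.$$

\begin{lemma}\label{lem:avoid}
An admissible solution satisfies $|\zeta|>\frac14$, except possibly at its starting point. If it exits, it does so transversally, at an interior point of $\mathcal E$.
\end{lemma}

\begin{proof}
Let the solution start in $\T$. By (\ref{eq:var}), $\mathrm{Re}\,\zeta\le0$ for $t\le\pi/(2\nu)$, so $|\zeta|$ increases there. Also $\nu y\le-\frac14e^{at/2}\sin\nu t$ for $t\le\pi/\nu$. Hence there is no exit before $t=\pi$, and $|\zeta|\ge\frac14e^{\pi/16}\sin2>\frac14$ on $[\pi/(2\nu),2]$. So for both kinds of admissible solution, Lemma~\ref{lem:back} is available at an exit and at a first time when $|\zeta|=\frac14$.

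At such a first time, (\ref{eq:var}) gives $\mathrm{Re}\,\zeta>0$ and $z\ge a/8\ge\frac1{32}$. Then $0<x<0.27$ and $0\le\eta<0.27$, contradicting Lemma~\ref{lem:back}.

At an exit we thus have $\dot y=x>\frac14$. Either $z<\frac1{32}$ and $x<c$, or Lemma~\ref{lem:back} applies. In both cases $H<\frac12(c-\frac14)^2+\frac1{32}$.
\end{proof}

\begin{lemma}\label{lem:upper}
A solution starting in $\mathcal E$ next meets $y=0$ transversally, at a point of $\inte\T$ where
\begin{equation}\label{eq:L}
\tfrac12x^2+z\le(2c^2+b/a)\,e^{a\pi/\nu}.
\end{equation}
Moreover, as long as $\int_0^ty$ stays nonnegative,
\begin{equation}\label{eq:r}
\mathrm{Re}\big(e^{-\lambda t}\zeta(t)\big)\ge x(0)-\int_0^tz\ge r(t):=c-\sqrt{2(H(0)+bt)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=x(0)-c-\int_0^tz$. Then $x-c=M-\int_0^ty\le M$, so $z+\frac12M^2\le H(0)+bt$. With (\ref{eq:var}) this gives (\ref{eq:r}).

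By (\ref{eq:var}), the next zero $T$ of $y$ satisfies $T\le\pi/\nu<3.4$. There $\zeta=x\le0$ and $r(T)\ge0.247-0.0136T>0$. So (\ref{eq:r}) forces $\nu T>\pi/2$ and
$$-x(T)\ge e^{T/8}(0.247-0.0136T)>\tfrac14.$$
Finally, $L=\frac12|\zeta|^2+z$ satisfies $\dot L\le aL+b$ for $y\ge0$, and $L(0)=H+cx-\frac12c^2<2c^2$. This gives (\ref{eq:L}), whose right-hand side is less than $19c^2$.
\end{proof}

We denote the resulting injective analytic map by $S_a:\mathcal E\to\inte\T$.

\subsection{Orbits near the outer equilibrium.}
Put
$$X=x-az_2,\qquad Y=y+z_2,\qquad u=\ln(z/z_2),\qquad W=Y-u,$$
$$\gamma=\beta(e^{-u}-1),\qquad E=\tfrac12(X^2+Y^2)+z_2(e^u-1-u).$$
Direct computation gives
\begin{gather}
\dot X=-Y-(z-z_2),\quad \dot Y=X+aY,\quad \dot u=X+\gamma,\quad \dot W=aY-\gamma,\label{eq:XY}\\
\dot E=aY^2+(z-z_2)\gamma\le aY^2,\qquad
\tfrac{d}{dt}(W^2-E)=a(W^2-u^2)-\gamma(2W+z-z_2),\label{eq:cone}\\
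H=\tfrac12z_2^2+z_2+\tfrac12\beta^2+E-z_2W-\beta X.\label{eq:HE}
\end{gather}
Define
$$\mathcal C^-=\{E<W^2,\ W<0\},\qquad \mathcal C^+=\{E<W^2,\ 0<W\le2\},\qquad \mathcal O=\{H<\tfrac12z_2^2-1\}.$$

\begin{lemma}\label{lem:cones}
\begin{enumerate}
\item The set $\mathcal C^-$ is forward invariant and lies in $\{y<-z_2\}$.
\item In $\mathcal C^+$ we have $\dot W\ge W/10$, and solutions stay in $\mathcal C^+$ until $W=2$. At points of $\mathcal C^+$ with $W=2$ we have $\sqrt{2H}<z_2-0.8$, so these points lie in $\mathcal O$.
\item An admissible solution in $\mathcal O$ exits within a time bounded uniformly in $a\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\ge-1$ we have $e^u-1-u\ge u^2/e$. So in both cones $u\ge-1$ implies $|u|\le0.35|W|$ and $|\gamma|\le|W|/100$. The case $u<-1$ does not occur in $\mathcal C^+$. In $\mathcal C^-$ it gives $|W|+|u|=|Y|\le\sqrt2|W|$ and $W\gamma<0$.

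Thus $|u|\le|W|/2$ and $W\gamma\le W^2/100$ in both cones. By (\ref{eq:XY}) and (\ref{eq:cone}), $W\dot W\ge W^2/10$ and $W^2-E$ increases. At $W=2$, (\ref{eq:HE}) gives $H\le\frac12z_2^2-z_2+4.03$. This proves (1) and (2).

In the \emph{layer} $-0.1\le y\le0$, an admissible solution has $|\dot y|\ge0.15$ by Lemma~\ref{lem:avoid}. It therefore crosses the layer only at the start and at the exit. Each crossing takes time at most $\frac23$ and raises $H$ by less than $0.14$. Below the layer, and while $H<\frac12z_2^2-0.8$, (\ref{eq:H}) bounds $\dot H$ above by a negative constant. Since $H\ge0$, (3) follows.
\end{proof}

\begin{lemma}\label{lem:osc}
If an admissible solution neither exits nor enters $\mathcal C^-$, and is not $O_2$, then $X$ changes sign infinitely often as $t\to\infty$.
\end{lemma}

\begin{proof}
Eventually $y<-0.1$, so $\dot H$ has the sign of $-Y$. If $z$ is bounded, then the solution is bounded. Indeed, (\ref{eq:var}) then gives $\zeta=Ce^{\lambda t}+O(1)$, and $y<0$ forces $C=0$.

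Suppose that eventually $X\le0$. Then $\dot u\le\gamma$, so $z$ and the whole solution are bounded. Also $Y\ge0$, since otherwise $Y\to-\infty$.

Suppose instead that eventually $X\ge0$. Then $Y\le0$, since otherwise $Y\to+\infty$. As $\dot u>0$ for $u<0$, either $z$ is bounded or eventually $u\ge0$. In the latter case $W\le0$, so $W^2-E\le0$. But (\ref{eq:cone}) gives
$$\tfrac d{dt}(W^2-E)\ge aY^2+2(a-\beta)|Y|u\ge aY^2.$$
Hence $Y^2$ is integrable and $E$ is bounded.

In all cases the solution is bounded and $H$ is eventually monotone. Its $\omega$-limit set is then an invariant subset of $\{Y=0\}$, so it equals $\{O_2\}$. This is impossible for a repeller.
\end{proof}

\subsection{Orbits that do not return.}
For $y<0$ put
$$R=\sqrt{2H},\qquad Q=R-\eta,\qquad \kappa=c-a\eta,\qquad \Omega=Q-\ln z.$$
Then $K=\frac12Q(R+\eta)$, and
\begin{equation}\label{eq:Q}
\dot Q=x-c+\frac{\kappa Q+b}{R},\qquad \dot\Omega=\frac{\kappa Q+b}R-\frac bz.
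\end{equation}

\begin{lemma}\label{lem:floor}
Let a solution start in $\T$ and have $y<0$ on $(0,t]$, where $t>1$ and $R(t)\ge Z-0.06$. At time $t$ the following hold.
\begin{enumerate}
\item If $Q\le2$, then $\Omega\le4.85+\frac12\ln R$.
\item If $Q=2$ and $\dot Q\ge0$, then $\Omega\le1.3+\frac12\ln R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R(t)$. Since $-\dot H\le aZ^2/4$, we have $\dot x\le\eta\le1.12R$ on $[t-3/\sqrt R,t]$. Solving the equation for $z$ and using Jensen's inequality, we get for $0<j\le3$
$$z(t)\ge b\int_0^{j/\sqrt R}e^{(x(t)-c)s-0.56Rs^2}ds
\ge\frac{bj}{\sqrt R}\exp\Big(\frac{j(x(t)-c)}{2\sqrt R}-\frac{0.56j^2}3\Big).$$
In case (1), $|x-c|\le2\sqrt R$, and we take $j=\frac12$.

Case (2) is trivial if $z\ge1$. If $z<1$, then $(x-c)^2=4R-4-2z>4R-6$, while $x-c\ge-2$ by (\ref{eq:Q}). So $x-c\ge1.93\sqrt R$, and we take $j=3$.
\end{proof}

Call $p\in\T$ \emph{escaping} if, for some $t>1$, its orbit has $y<0$ on $(0,t]$ and at time $t$ either lies in $\mathcal C^-$ or satisfies
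\begin{equation}\label{eq:esc}
Q<2,\qquad R>1.43Z.
\end{equation}
This is an open condition on $(a,p)$.

\begin{lemma}\label{lem:esc}
An escaping point does not return to $\Pi$.
\end{lemma}

\begin{proof}
For $\mathcal C^-$ use Lemma~\ref{lem:cones}. Under (\ref{eq:esc}) we have $\eta>Z+\frac12$. As long as this holds, $R$ increases and $\kappa\le-\frac18$.

Suppose that $\eta=Z+\frac12$ at a first later time. At that time $Q>0.43Z-\frac12>9.17$, and so $R<3.51Q$. Since the last moment with $Q=2$, the function $\Omega$ has decreased, by (\ref{eq:Q}). Lemma~\ref{lem:floor}(2) and $z\le QR$ now give
$$Q\le1.3+\tfrac32\ln R+\ln Q\le3.19+\tfrac52\ln Q.$$
This is false for $Q>9$. Hence $\eta>Z+\frac12$ for all later times.
\end{proof}

Call $p\in\T$ \emph{captive} if it neither returns nor is escaping.

\begin{lemma}\label{lem:captive}
For each $a\in\A$ there is a compact subset of $\{z>0,\ W\le Z/3+2.7\}$ that eventually contains the orbit of every captive point.
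\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cones}(3), a captive orbit satisfies $R\ge z_2-0.05$ and $R\ge Z-0.06$. By Lemma~\ref{lem:osc}, there are arbitrarily large times with $X=0$ and $\dot X\ge0$. At these times $z\le\eta$ and $\eta\ge0.1$, so $Q\le K/\eta<2$. Consider only times after one such moment $t_0>1$. Whenever $Q<2$, we have $R\le1.43Z$.

\step1 We construct a Lyapunov function. Define $\psi\in(0,\frac\pi2)$ by $\cos\psi=\eta/R$, so that $Q=R(1-\cos\psi)$. Put $\xi=(x-c)/\sqrt{2K}\in[-1,1]$. Then
$$\dot\psi=\xi+\frac\kappa R\sin\psi+\frac{b\cot\psi}{R^2},\qquad
\dot\xi=-(1-\xi^2)\frac{K-\eta}{\sqrt{2K}}-\frac{b\xi}{2K}.$$
Let
$$f(\psi)=c(1-\cos\psi)^2+0.04,\qquad F(\psi)=0.63+\tfrac32\int_\psi^{\pi/3}f.$$
Then $F(0)\le0.056Z+0.7$. We claim that $\Omega+\xi F(\psi)$ is nonincreasing while $Q\ge2$ and $\psi\le\pi/3$.

In this region $\kappa/R=a(Z/R-\cos\psi)$ gives $|\dot\psi-\xi|\le\frac13$. Hence $\xi\dot\psi\ge\frac56\xi^2-\frac16$, that is,
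$$\tfrac32\xi\dot\psi+\tfrac54(1-\xi^2)\ge1.$$
Next, $K-\eta\ge\frac12(Q-1)(R+\eta)$, so
$$\frac{f\sqrt{2K}}{K-\eta}\le\frac{2f\tan(\psi/2)}{Q-1}
\le\frac2{\sqrt3}\Big(\frac cR\Big(\frac12+\frac2R\Big)+0.04\Big)<0.504\le\tfrac45F.$$
Since $K\ge\frac32R$, we obtain
$$\tfrac d{dt}(\xi F)\le-f\big(\tfrac32\xi\dot\psi+\tfrac54(1-\xi^2)\big)+\frac{bF}{2K}\le-f+0.006.$$
Finally, $\kappa\le c(1-\cos\psi)+0.04$, so (\ref{eq:Q}) gives $\dot\Omega\le f-0.01$. The claim follows.

\step2 When the orbit passes from $Q<2$ to $Q\ge2$, we have $\psi<\pi/3$, and $\Omega\le1.48+\frac12\ln Z$ by Lemma~\ref{lem:floor}(2). Suppose that $\psi$ reaches $\pi/3$ before $Q$ drops below $2$ again. At that moment Step~1 gives
$$\Omega\le1.48+\tfrac12\ln Z+F(0)+0.63\le0.056Z+\tfrac12\ln Z+2.81.$$
On the other hand, $Q=R/2$ and $z\le K=\frac38R^2$, so $\Omega\ge Z/2-2\ln Z+0.95$. These bounds are incompatible for $Z\ge22.5$.

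Hence $\psi<\pi/3$ at all times. Step~1 for $Q\ge2$ and Lemma~\ref{lem:floor}(1) for $Q<2$ give
$$\Omega\le0.112Z+\tfrac12\ln Z+2.88.$$
Thus $z\ge e^{-\Omega}$ is bounded away from zero. Since $Y\le Q+0.05$,
$$W\le\Omega+\ln Z+0.05\le Z/3+2.7.$$
Finally, $R>2Z+1$ would imply $\eta>Z$, so $R$ would increase forever. This contradicts the recurrence of $R\le1.43Z$. Hence $R\le2Z+1$.
\end{proof}

\begin{lemma}\label{lem:null}
For each $a\in\A$, the set of captive points has empty interior in $\T$.
\end{lemma}

\begin{proof}
Let $\av\cdot$ denote integration against a limit of time averages along a captive orbit. Such a limit is an invariant probability measure on the compact set of Lemma~\ref{lem:captive}. Put $m=\av Y$, $\bar z=z_2-z_1$ and $W_*=Z/3+2.7$.

The derivatives of $H$, $X$, $W$ and $W^2$ have zero mean. Therefore
$$\av{Y^2}=\bar zm,\qquad \av{e^u}=1-m/z_2,\qquad \av\gamma=am,\qquad a\av{WY}=\av{W\gamma}.$$
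It follows that $m\ge0$, $\av u\le0$, $\av W\ge0$ and $\av{e^{-u}}=1+m/z_1\le1+\frac{10}3Zm$. Since $\gamma+\beta>0$,
$$\av{WY}\le W_*\av{\gamma+\beta}/a=W_*(m+z_1).$$
The elementary inequality $v^2\le\frac23\cosh v+2.35$, applied to $v=u+2$, gives $\av{(u+2)^2}\le4.86+0.151Zm$. Now write $Y^2=Y(u+2)-2Y+WY$. By the Cauchy--Schwarz inequality,
$$\bar zm\le\sqrt{\bar zm(4.86+0.151Zm)}-2m+W_*(m+z_1).$$
If $m\ge0.98$, division by $m$ gives $Z-0.03\le0.61Z-2+1.014W_*$, which is false for $Z\ge22.5$. Hence $m<0.98$.

With respect to the volume $dx\,dy\,du$, the divergence of (\ref{eq:ros}) is $a-\beta-\gamma$. Its mean is $a(1-z_1-m)>0.006a$. So the Jacobian of the flow tends to infinity along every captive orbit.

An open set of captive points would sweep out a set of positive volume. By Fatou's lemma, the compact set of Lemma~\ref{lem:captive} would then have infinite volume, which is absurd.
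\end{proof}

\section{Proofs of main results.}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:map}.}
By Lemmas~\ref{lem:avoid} and~\ref{lem:upper}, $P_a=S_a\circ e_a$, where $e_a(p)\in\mathcal E$ is the exit point of $p$. All the crossings are transversal. This proves the first two sentences of the theorem.

For $a=\frac14$ let $\Delta=S_a(\mathcal E)$. On $\Delta$, (\ref{eq:L}) gives
$$\sqrt{2H}\le c+\sqrt{x^2+2z}\le3.974c<z_2-0.02.$$
So $\Delta\subset\mathcal O$, and $\Delta\subset D_a$ by Lemma~\ref{lem:cones}(3).\qed

\subsection{Proof of Theorem~\ref{thm:shape}.}
All choices below are continuous in $a$, and all bounds are uniform on $\A$.

\step1 \emph{The hole.} Let $\mathcal W$ be the set of points whose backward orbits stay in $\{y<0\}$ at negative times and tend to $O_2$. It contains a neighbourhood of $O_2$. It is relatively open in $\{y\le0\}$, by Lemma~\ref{lem:avoid}. An orbit from $\T$ does not meet $\mathcal W$ up to and including its exit.

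Consider the line $\Lambda_0=\{X=0,\ y+z=0\}$ through $O_2$. On it $Y=-z_2(e^u-1)$, and $W$ is monotone. Its parts with $W<0$ and $0<W\le2$ lie in $\mathcal C^-$ and $\mathcal C^+$ respectively, because there $|W|\ge|Y|$ and $z_2(e^u-1-u)\le Y^2/z_2$. Its further part, up to $y=1$, lies in $\mathcal O$, since $H=\frac12(\beta^2+z^2)+z$ on $\Lambda_0$.

Fix $\varepsilon>0$ so small that the part $0\le W\le\varepsilon$ of $\Lambda_0$ lies in $\mathcal W$. Let $\Gamma_a$ be the orbit of its endpoint with $W=\varepsilon$. By Lemma~\ref{lem:cones}, $\Gamma_a$ exits at an interior point $q'_a$ of $\mathcal E$. Put $q_a=S_a(q'_a)$. Any sufficiently small disc $U_a$ about $q_a$ lies in $S_a(\mathcal E\cap\mathcal W)$. This proves (1).

\step2 \emph{The angle.} Define a curve $\Lambda$ as follows. It runs along $\Lambda_0$ from $z=+\infty$ to $W=\varepsilon$, and then along $\Gamma_a$ until just after the exit. It then follows a segment in $\mathcal O\cap\{y>0\}$ to the point of $\Lambda_0$ with $y=1$, and continues along $\Lambda_0$. Its part in $\{y\le0\}$ lies in $\mathcal C^-\cup\mathcal W$, so returning orbits avoid it up to their exit.

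The compact cycle $\Lambda-\Lambda_0$ bounds a compact piecewise smooth $2$-chain $\Sigma$ in the open set
$$\mathcal V=\{E<W^2,\ \varepsilon/2<W<2\}\cup\mathcal O.$$
Indeed, the slices $W=\mathrm{const}$ of $\mathcal C^+$ are convex in $(X,u)$, and $\mathcal O$ is convex in $(x,y,z)$.

Let $\omega$ and $\omega_0$ be the Gauss linking forms of $\Lambda$ and $\Lambda_0$. These are closed $1$-forms on the complements of the curves, whose periods are $2\pi$ times the linking numbers. The form $\omega_0$ is the differential of the angle about $\Lambda_0$. Off $\Sigma$, the difference $\omega-\omega_0$ is the differential of half the solid angle of $\Sigma$. This primitive is bounded outside any neighbourhood of $\Sigma$.

Put $\Phi=\exp(i\int\omega)$, a circle-valued function on $\mathbb R^3\setminus\Lambda$. Choose a continuous argument of $\Phi$ on $\T$. Continue it along the orbit of $p\in D_a$ to the exit, and call the result $\Theta(a,p)$.

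The curve $\Lambda$ crosses $\mathcal E$ once, transversally, at $q'_a$. So, for a suitable orientation of $\Pi$,
$$\Phi=\exp\big(i\arg(S_a-q_a)+ig\big)\quad\text{on }\mathcal E\setminus\{q'_a\},$$
where $g$ is a continuous real function. Then $\theta=\Theta-g\circ e_a$ satisfies (2). The exit points stay away from $q'_a$, so $\theta-\Theta$ is bounded.

\step3 \emph{Properness.} Let $(a_n,p_n)\in\mathcal D$ tend to $(a,p)\notin\mathcal D$. We must show that $\Theta(a_n,p_n)\to+\infty$. The point $p$ is not escaping, since that condition is open. By Lemmas~\ref{lem:cones} and~\ref{lem:osc}, its orbit avoids $\mathcal V$, and $X$ changes sign along it infinitely often.

Fix a compact neighbourhood of $\Sigma$ in $\mathcal V$. Split the orbit of $p_n$ at its first entry into this neighbourhood, or at its exit if there is no entry.

On the first part the orbit avoids $\Lambda_0$, and the number $N_n$ of sign changes of $X$ tends to infinity. Since $\dot X=-(y+z)$, the two halves of the plane $X=0$ are crossed in the same sense of rotation about $\Lambda_0$. Orient $\Lambda_0$ so that this sense is positive. Then $\int\omega_0\ge\pi(N_n-2)$ along the first part, and $\int(\omega-\omega_0)$ is bounded.

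The second part has bounded duration, by Lemma~\ref{lem:cones}. It lies in a fixed compact subset of $\{y\le0\}$ that is disjoint from $\mathcal C^-\cup\mathcal W$, and hence from $\Lambda$. So $\int\omega$ is bounded along it. This proves (3).\qed

\subsection{Proof of Theorem~\ref{thm:entropy}.}

\step1 \emph{For $a=\frac23$ the point $q_a$ is escaping.} Follow $\Gamma_a$ from the moment when $W=2$. There $E<4$ gives $u<\frac12$. By Lemma~\ref{lem:cones}(2) and (\ref{eq:H}), $aY\ge\frac8{15}$ as long as $y\le-z_1$. Put
$$\sigma=y+z_1+\tfrac12-u,\qquad \Psi=H-\tfrac12\sigma^2.$$
Initially $\sigma<0$, and $\Psi\le1.5z_2+1.21$ by (\ref{eq:HE}). While $\sigma\le0$ and $u\le\frac12$, we have $|\sigma|\le-(y+z_1)$, and
$$\dot\Psi=aY(u-\tfrac12)+\sigma\gamma\le0.394\,\beta|\sigma|\le-0.74\,\beta\dot H.$$
As $0\le H<\frac12z_2^2$, this gives $\Psi\le1.574z_2+1.21<z_2\sqrt e$.

At $u=\frac12$ we would have $\Psi\ge z=z_2\sqrt e$. So $u<\frac12$ until $\sigma=0$, and this moment comes before $y=-z_1$. Then $H=\Psi$. Allowing for the layer, we get $H\le2.361c+1.35$ at the exit. Take the exit as $t=0$. In (\ref{eq:r}) we then have $r(t)\ge0.417c$ for $t\le6.4$.

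Let $t_1$ be the first time after the crossing of $\Pi$ at which $x=0$. Up to $\min(t_1,6.4)$ the estimate (\ref{eq:r}) remains valid. Indeed, after that crossing $x\le0$, so
$$\int_0^ty=x(0)-\int_0^tz-x\ge r(t)>0.$$
Hence $|\arg\zeta-\nu t|<\pi/2$ on this interval. Let $\alpha=\arg\lambda=\arccos\frac13$. The time $t_1$ corresponds to $\arg\zeta=\pi+\alpha$, so $t_1<6.4$. With $\chi=\pi+\alpha-\nu t_1\in(-\frac\pi2,\frac\pi2)$, (\ref{eq:r}) yields
$$\eta(t_1)\ge0.417c\,\frac{e^{(\pi+\alpha-\chi)a/(2\nu)}}{\cos\chi}\ge0.417c\cdot4.41>1.838c.$$
Here the minimum over $\chi$ is attained at $\sin\chi=\frac13$. By (\ref{eq:var}), $t_1$ comes at least $\alpha/\nu>1$ after the crossing of $\Pi$.

After $t_1$, and while $x<c$, the function $\eta$ grows exponentially and $\dot z\le b$. So $x$ reaches $c$ at a first time $t_2$. There $z\le\eta$, and hence $Q\le1$. On $[t_1,t_2]$ we have $\eta\dot\eta\ge(a\eta(t_1)-x)\dot x$. Therefore
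$$\eta(t_2)^2\ge\eta(t_1)^2+2ac\,\eta(t_1)-c^2>4.8c^2>(1.43Z)^2.$$
Thus (\ref{eq:esc}) holds at $t_2$.

\step2 \emph{The parameters.} Let $\A_r$ be the set of $a\in\A$ for which $\inte U_a$ meets $D_a$. Let $\A_e$ be the set for which $\inte U_a$ contains an escaping point. Both sets are open in $\A$, and they cover $\A$ by Lemma~\ref{lem:null}.

For $a=\frac14$ we have $U_a\subset\Delta\subset D_a$, so $\frac14\in\A_r\setminus\A_e$. By Step~1, $\frac23\in\A_e$. Hence $[\frac14,\inf\A_e]\subset\A_r$, and the open set
$$\mathcal I=\A_r\cap\A_e\cap(\tfrac14,\tfrac23)$$
is nonempty. Moreover, it contains a point $a_*$ with $[\frac14,a_*]\subset\A_r$.

\step3 \emph{Level arcs.} Fix $a$ and omit it from the notation. Put $\theta=+\infty$ on $\T\setminus D$. By Theorem~\ref{thm:shape}, $\theta:\T\to(-\infty,\infty]$ is continuous. We claim that every $p\in D\cap\inte\T$ is joined to $\partial\T$ by an arc in $D$ on which $\theta$ is constant.

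To see this, lift the segment from $P(p)$ to $q$ through the local homeomorphism $P$, starting at $p$. The lift stays in the compact set $\{\theta=\theta(p)\}$. It can therefore be continued as long as it is in $\inte\T$. Since $q\notin P(D)$, it must reach $\partial\T$.

\step4 \emph{Stretching.} Let $a\in\mathcal I$. Then $\theta$ takes both a finite value $t_-$ and the value $+\infty$ on $\inte U$. So it takes every value $t\ge t_-$ there. By Step~3, for each such $t$ there is an arc $\ell_t\subset\{\theta=t\}$ that joins the two boundary circles of the annulus $\mathbb A=\T\setminus\inte U$, and meets them only at its ends.

Let $C$ be the oscillation of a continuous branch of $\arg(\cdot-q)$ on $\ell_{t_-}$, and put $L=C+5\pi$. Given $n$, put $t_+=t_-+(n+1)(L+1)$. The disjoint arcs $\ell_{t_-}$ and $\ell_{t_+}$ cut $\mathbb A$ into two topological rectangles. Let $\mathcal R$ be one of them. Call a path in $\mathcal R$ that joins these two arcs a \emph{crossing}.

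Consider a path in $\mathbb A$ along which $\arg(\cdot-q)$ changes by $L$. Its lift to the universal cover passes across two consecutive lifts of $\ell_{t_-}$. A lift of $\mathcal R$ lies between them, so the path contains a crossing. Note that $L$ does not depend on $n$.

Define the pairwise disjoint compact sets
$$N_i=\{p\in\mathcal R:\ 0\le\theta(p)-t_--i(L+1)\le L\}\subset D,\qquad i=1,\dots,n.$$
Every crossing has a subpath in $N_i$ along which $\theta$ changes by $L$. By Theorem~\ref{thm:shape}, the image of this subpath lies in $\mathbb A$, and its argument changes by $L$. Thus, for each $i$, \emph{every crossing has a subpath in $N_i$ whose image under $P$ is a crossing.}

\step5 \emph{Symbolic dynamics.} We recall the argument of \cite{PZ}. Identify $\mathcal R$ with $[0,1]^2$, so that $\ell_{t_\pm}$ are the vertical sides. Given a word $i_0\dots i_{k-1}$, let $N$ be the compact set of points $p$ with $P^j(p)\in N_{i_j}$ for $j<k$ and $P^k(p)\in\mathcal R$. By induction, every crossing has a subpath in $N$ whose image under $P^k$ is a crossing.

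Hence the compact set of those $p\in N$ for which $p$ and $P^k(p)$ have the same first coordinate meets every crossing. A compact subset of a square that meets every path between the vertical sides contains a continuum joining the horizontal sides (see \cite{PZ}). On this continuum the second coordinates of $p$ and $P^k(p)$ agree at some point. That point is periodic, with the prescribed itinerary.

Let $\mathcal H_{a,n}$ be the maximal invariant subset of $\bigcup N_i$. It is compact, and the itinerary map on it is continuous. The image of this map contains all periodic sequences, so the map is onto. Therefore $h_{top}(P_a)\ge\log n$ for every $n$.\qed

\subsection{Proof of Theorem~\ref{thm:bif}.}
Take $a_*$ from Step~2 above. By Step~3 and compactness, we can divide $[\frac14,a_*]$ into closed intervals $J_1,\dots,J_l$ and choose arcs $\ell^{1},\dots,\ell^{l}$ so that, for all $a\in J_i$, the arc $\ell^{i}$ lies in $D_a$ and joins $\inte U_a$ to $\partial\T$.

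Choose $t_0$ so that $\theta\le t_0$ on every $J_i\times\ell^i$ and on $\{\frac14\}\times\Delta$. On the set $\{(a,p):a\in J_i,\ p\in\inte\T\setminus(U_a\cup\ell^i)\}$ there is a continuous branch $\arg_i$ of $\arg(p-q_a)$. These branches are bounded in absolute value by a constant $C$.

Consider the fixed points over $J_i$ with $\theta>t_0$. They avoid $U_a\cup\ell^i$, and $\theta-\arg_i\in2\pi\mathbb Z$ on them. By Theorem~\ref{thm:shape}, each value of $\theta-\arg_i$ greater than $t_0+C$ defines a compact, relatively open piece of the set of fixed points over $J_i$. On such a piece $\theta$ varies by at most $2C$.

The fixed points in the sets $N_n$ show that $P_{a_*}$ has fixed points with arbitrarily large $\theta$. Start from one with $\theta>t_0+2(l+1)C$, and minimize $a$ over its piece. If the minimum is the left endpoint of the interval, repeat from the minimizer in the next interval to the left.

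This process cannot reach $a=\frac14$, where all fixed points have $\theta\le t_0$. So it stops at a fixed point near which there are no fixed points for slightly smaller $a$. By the implicit function theorem, $1$ is an eigenvalue there.

Along the process $\theta$ changes by at most $2lC$, so we obtain such points with $\theta\to\infty$. Their return times tend to infinity. Otherwise a subsequence would converge to a point of $\mathcal D$, near which $\theta$ is bounded.\qed

\subsection{Proof of Theorem~\ref{thm:flow}.}
Let $\av\cdot$ denote the mean with respect to an ergodic measure with compact support. The plane $z=0$ is crossed only upwards, so the support avoids it and $z$ has constant sign on the support. From
$$\tfrac d{dt}(y+ax-\ln|z|)=c-az-b/z$$
we get $a\av z+b\av{1/z}=c$. Hence $z>0$ and $\av z\le Z=c/a$.

In the coordinates $(x,y,\ln z)$, give tangent vectors the norm $\|v\|^2=v_1^2+v_2^2+Zv_3^2$. The variational equation gives
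$$\tfrac12\tfrac d{dt}\|v\|^2=av_2^2+(Z-z)v_1v_3-\frac{Zb}zv_3^2\le\Big(a+\frac{|Z-z|}{2\sqrt Z}\Big)\|v\|^2.$$
So every Lyapunov exponent is at most $a+\sqrt Z$.

Suppose the measure has positive entropy. Then one exponent is zero, and Ruelle's inequality \cite{Ru} for the reversed flow shows that another is negative. By Ruelle's inequality for the flow, the entropy is at most the remaining exponent. The variational principle completes the proof.\qed

\section{Conclusions}

On the parameter line of \cite{WSB}, and on every line $b=0.2$, $c\ge15$, the Poincar\'e map of the R\"ossler system has full shifts on arbitrarily many symbols for an open set of values of $a$. Its entropy there is infinite, and infinitely many bifurcations creating fixed points occur between $a=\frac14$ and that set. The return times on these invariant sets are unbounded, while the entropy of the flow stays below $a+\sqrt{c/a}$. We have not determined whether the entropy inside trapping regions is also unbounded as $a$ varies.

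\end{document}
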